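\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\textup{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title{On the simple connectedness of singular primitive symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schwald proved that smooth primitive symplectic varieties are simply connected. We show that singular ones always have finite fundamental group. This group is trivial for local complete intersections, for locally factorial varieties, and for $2n$-dimensional varieties with isolated singularities unless $n$ is a power of $2$ or $3$. There are counterexamples for every such power $n>1$. The fundamental groups that occur with isolated singularities are exactly the finite $2$-groups and the finite $3$-groups.
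\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $X$ be a compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form. By a theorem of Schwald \cite[Theorem~1]{Sch22}, $X$ is simply connected if and only if $\h^1(X,\,\O_X)=0$. We extend this to singular varieties.

\begin{thm}\label{main}
Let $X$ be a compact symplectic variety of dimension $2n$ with $\h^0(X,\,\Omega^{[2]}_X)=1$. Then $\h^1(X,\,\O_X)=0$ if and only if $\pi_1(X)$ is finite. These conditions are equivalent to $X$ being simply connected in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ has at most isolated singularities, and $n$ is neither a power of $2$ nor a power of $3$.
\item[(b)] $X$ is a local complete intersection, or all its analytic local rings are factorial.
\item[(c)] $X$ has a singular point that is not a quotient singularity, or its singular locus has codimension two.
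\end{enumerate}
\end{thm}

Case (b) contains all manifolds and all surfaces. The varieties in Theorem~\ref{main} with $\h^1(X,\,\O_X)=0$ are called \emph{primitive}. One would like all of them to be simply connected. This fails in every dimension $2n\geq4$, and the condition on $n$ in (a) is optimal.

\begin{thm}\label{sharp}
\leavevmode
\begin{enumerate}
\item[(i)] For every $n\geq2$ there is a projective primitive symplectic variety of dimension $2n$ that is not simply connected. It can be chosen with isolated singularities if $n$ is a power of $2$ or $3$, and with two-dimensional singular locus if $n\geq5$ is prime.
\item[(ii)] A group is the fundamental group of a primitive symplectic variety with isolated singularities if and only if it is a finite $2$-group or a finite $3$-group.
\end{enumerate}
\end{thm}

Like Schwald, we reduce to quotients $T/G$ of complex tori and use a theorem of Hiss--Szczepa\'nski and Lutowski, by which $G$ cannot act freely unless it is trivial. The main new step is Theorem~\ref{isolated}: if all fixed points are isolated, then $\frac12\dim T$ is a power of $2$ or $3$. Its proof combines a transfer argument with the theory of blocks with cyclic defect group. The examples for Theorem~\ref{sharp} are constructed in the last section.

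\section{Singular symplectic varieties}

Varieties are irreducible and reduced complex spaces. On a normal variety $X$, the sections of $\Omega_X^{[j]}$ are the holomorphic $j$-forms on $X_{reg}$, called \emph{reflexive forms}. A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties that is \'etale in codimension one. Such covers of $X$ correspond to the finite connected \'etale covers of $X_{reg}$, so they have Galois closures \cite[Section~2]{CGGN22}.

\begin{defi}[\cite{Bea00,BL22,BGL22}]
A \emph{symplectic variety} is a normal K\"ahler variety $X$ with rational singularities and a reflexive $2$-form $\omega$ that is non-degenerate on $X_{reg}$. A compact symplectic variety is \emph{primitive} if $\h^1(X,\,\O_X)=0$ and $\h^0(X,\,\Omega^{[2]}_X)=1$. It is \emph{irreducible} if on every quasi-\'etale cover the pullback of $\omega$ generates the algebra of reflexive forms.
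\end{defi}

A compact symplectic variety $X$ has trivial canonical sheaf and canonical singularities. We use the following results about it.
\begin{enumerate}
\item[(S1)] The reflexive forms on $X$ are the holomorphic forms on a resolution \cite[Corollary~1.8]{KS21}. Hence $\h^j(X,\,\O_X)=\h^0(X,\,\Omega_X^{[j]})$ by Hodge symmetry.
\item[(S2)] Some quasi-\'etale cover of $X$ is a product of a complex torus and irreducible symplectic varieties. This follows from the decomposition theorem \cite[Theorem~A]{BGL22}. Calabi--Yau factors of dimension at least three carry no $1$-forms or $2$-forms, so they cannot occur.
\item[(S3)] If $\chi(X,\,\O_X)\neq0$, then $\pi_1(X)$ is finite \cite[Proposition~7.1]{CGGN22}.
\end{enumerate}

Irreducible symplectic varieties are known to be simply connected, see \cite[Section~13]{GGK19} and \cite[Theorem~9.1]{EFGMS}. A primitive symplectic variety with simply connected smooth locus is irreducible \cite[Proposition~2.13]{Men22}. For primitive symplectic varieties in general, Denisi--R\'ios Ortiz--Tsakanikas--Xie remarked that all examples known to them are simply connected \cite[Section~4]{DRTX}.

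\begin{rem}
For manifolds, Schwald's theorem also gives irreducibility. This conclusion does not extend to case (a). Let $f$ be a symplectic automorphism of order $5$ of a K3 surface $S$, and let $g(x_1,\ldots,x_5)=(f(x_5),x_1,\ldots,x_4)$. Then $S^5/\langle g\rangle$ is primitive of dimension $10$ and has isolated singularities, but it is not irreducible.
\end{rem}

\section{Reduction to torus quotients}

By a \emph{symplectic torus quotient} we mean a quotient $T/G$, where $T$ is a complex torus and $G$ is a finite group of biholomorphisms of $T$ preserving a symplectic form. The following is a singular version of \cite[Proposition~3]{Sch22}, and the use of the Lefschetz formula is taken from there.

\begin{pro}\label{dichotomy}
Let $(X,\omega)$ be a compact symplectic variety with $\h^0(X,\,\Omega^{[2]}_X)=1$ that is not a symplectic torus quotient. Then $X$ is simply connected and $\h^1(X,\,\O_X)=0$.
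\end{pro}
\begin{proof}
Let $X'\to X$ be a finite connected \'etale cover. By (S2) there is a quasi-\'etale cover $Y=T\times Y_1\times\dots\times Y_k\to X'$ with $T$ a torus and the $Y_i$ irreducible symplectic. Let $Z\to X$ be the Galois closure of $Y\to X$ and $G$ its Galois group.

A subgroup of finite index in $\pi_1(Y_{reg})$ contains a product of subgroups of finite index in the factors. Hence $Z$ is covered by a product of quasi-\'etale covers of $T$ and the $Y_i$. By the K\"unneth formula this product has the same reflexive forms as $Y$. So the algebra of reflexive forms on $Z$ is
\[
R=\textstyle\bigwedge\H^0(T,\,\Omega^1_T)\otimes\C[\sigma_1]\otimes\dots\otimes\C[\sigma_k],
\]
where $\sigma_i$ is the symplectic form of $Y_i$. We scale the $\sigma_i$ such that $\omega$ pulls back to $\eta+\sum\sigma_i$, with $\eta$ a symplectic form on $T$.

Over $X_{reg}$ the tangent bundle of $Z$ is the $\omega$-orthogonal sum of the pullbacks $\cT_0,\ldots,\cT_k$ of the tangent bundles of the factors. The common kernel of the $1$-forms is $\cT_1\oplus\dots\oplus\cT_k$. It is $G$-invariant, and so is its orthogonal complement $\cT_0$. Thus $\eta$ is $G$-invariant and therefore a multiple of $\omega$. This means that $k=0$ or that $T$ is a point. For $k=0$ the cover $Z$ would be a torus, which we excluded. So $T$ is a point.

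The non-zero multiples of the $\sigma_i$ are now precisely the non-zero $2$-forms whose kernel is maximal under inclusion. Hence $G$ permutes the lines $\C\sigma_i$. As it fixes $\sum\sigma_i$, it permutes the $\sigma_i$. So $R$ lives in even degrees and has a basis of monomials permuted by $G$.

For $X'=X$ we obtain from (S1) that $\h^1(X,\,\O_X)=0$ and $\chi(X,\,\O_X)=\dim R^G>0$. By (S3) we may therefore take for $X'$ the universal cover. Then $X'=Z/N$ for a normal subgroup $N\subset G$. Let $\tilde X\to X$ be a K\"ahler resolution. The group $G/N$ acts freely on the resolution $\tilde X\times_XX'$ of $X'$, whose holomorphic forms are given by $R^N$. Every element of $G/N$ permutes the $N$-orbit sums of the monomials and fixes the monomial $1$. Its holomorphic Lefschetz number is thus positive, so it has a fixed point. Hence $G/N$ is trivial.
\end{proof}

\section{Complex torus quotients}\label{tq}

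Let $X=T/G$ be a symplectic torus quotient of dimension $2n$ with $T=V/\Lambda$. The linear parts of the elements of $G$ form the \emph{analytic representation} $L$ on $V$. Fixed spaces such as $V^g$ always refer to $L$. We call $g$ \emph{elliptic} if $V^g=0$. As $L(G)$ is symplectic, it contains no complex reflections. So the singular points of $X$ are the images of the points of $T$ with non-trivial stabilizer.

Let $\Gamma$ be the group of all lifts of elements of $G$ to affine maps of $V$. Let $G_0$ be the normal subgroup of $G$ generated by the elements that have a fixed point on $T$. The next lemma is a standard consequence of Armstrong's theorem, cf.\ \cite[Section~5]{GK24}.

\begin{lem}\label{pi1}
The group $\pi_1(X)$ surjects onto $G/G_0$, and it is finite if $V^{G_0}=0$. Elliptic elements lie in $G_0$. If there is one, then $\pi_1(X)\cong G/G_0$.
\end{lem}
\begin{proof}
By \cite{Arm68} we have $\pi_1(X)\cong\Gamma/\Gamma_0$, where $\Gamma_0$ is generated by the elements with a fixed point on $V$. The image of $\Gamma_0$ in $G=\Gamma/\Lambda$ is $G_0$. Taking commutators with translations, we see that $\Gamma_0$ contains $(L(g)-1)\Lambda$ for all $g\in G_0$. If $V^{G_0}=0$, these groups generate a sublattice of finite index in $\Lambda$. If $g$ is elliptic, then all its lifts have a fixed point, and so $\Lambda\subset\Gamma_0$.
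\end{proof}

\subsection*{The analytic representation}
By \cite[Lemma~5]{Sch22} we have $\h^0(X,\,\Omega_X^{[2]})=1$ exactly when $L$ is irreducible of quaternionic type, or $L=\rho\oplus\bar\rho$ with $\rho$ irreducible and not of quaternionic type. In this case $X$ is primitive unless it is a $2$-torus.

Until the end of Section~\ref{iso} we assume that $X$ is primitive. After dividing $T$ by the translations in $G$, we may also assume that $L$ is faithful. Note that $G\neq1$. Let $\chi$ be the character of an irreducible constituent of $L$. Then the following hold.
\begin{enumerate}
\item[(T1)] $\chi$ is faithful of degree $n$ or $2n$. The character of $\Lambda\otimes\C\cong L\oplus\bar L$ is a multiple of $\chi+\bar\chi$. As it is rational, $[\Q(\chi):\Q]\leq2$.
\item[(T2)] $V^N=0$ for every normal subgroup $N\neq1$ of $G$.
\item[(T3)] $G_0\neq1$. In particular $X$ is singular.
\end{enumerate}
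Here (T2) holds because $V^N$ is a subrepresentation and $\chi,\bar\chi$ are faithful. For (T3), note that all irreducible constituents of $\Lambda\otimes\Q$ are isomorphic. Extending \cite{HS91}, Lutowski proved that tori are the only compact flat manifolds whose rational holonomy representation has this property \cite[Theorem~1]{Lut21}.

\subsection*{Local conditions}
The first of the next two proofs imitates the usual computation of reflection lengths in Weyl groups.

\begin{pro}\label{codim2}
If the singular locus of $X$ has codimension two, then $X$ is simply connected. This applies in particular if $X$ is a local complete intersection.
\end{pro}
\begin{proof}
There is an $s\in G$ with a fixed point on $T$ such that $V^s$ has codimension two. As $L(G)$ is conjugate into the compact symplectic group, $V$ has an invariant quaternionic Hermitian structure.

In a given coset of $G_0$ choose $g$ with $\dim V^g$ minimal, and suppose that $V^g\neq0$. By (T2) the conjugates of $s$ have no common fixed vector, so we may assume $V^g\not\subset V^s$. Then the quaternionic line $\im(L(s)-1)$ is not contained in the quaternionic subspace $\im(L(g)-1)$, so it meets it in $0$. If $v$ is fixed by $s^{-1}g$, then $L(g)v-v=L(s)v-v$ lies in this intersection. Hence $V^{s^{-1}g}=V^g\cap V^s$ is smaller than $V^g$, a contradiction. So every coset of $G_0$ contains an elliptic element, and $\pi_1(X)$ is trivial by Lemma~\ref{pi1}.

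If $X$ is a local complete intersection, then every stabilizer is generated by elements $s$ for which $V^s$ has codimension at most two \cite{KW82}. By (T3) some stabilizer is non-trivial.
\end{proof}

\begin{pro}\label{factorial}
Some point of $T$ has a non-trivial solvable stabilizer. The analytic local ring of $X$ at its image is not factorial.
\end{pro}
\begin{proof}
By (T3) we can choose an affine subspace $F\subset V$ of maximal dimension that is fixed pointwise by a non-trivial element of $\Gamma$. Put the origin in $F$, and let $U=F^\perp$ for an invariant Hermitian product. For $u\in U$ let $H_u\subset\Gamma$ be the pointwise stabilizer of $F+u$. By maximality, $H_u$ is the stabilizer of a general point of $F+u$, and its linear part acts freely on $U\setminus\{0\}$. If $|H_u|$ is odd, then all Sylow subgroups of $H_u$ are cyclic, so $H_u$ is solvable.

Suppose that no non-trivial $H_u$ is solvable. Then each of them contains an involution $\iota_u$, which must be the reflection in $F+u$. Moreover, $H_0$ contains an element $\gamma$ of odd prime order $\ell$. The group $\Lambda_U=\Lambda\cap U$ is a lattice in $U=\im(1-\gamma)$.

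For $\lambda\in\Lambda_U$ let $u\in U$ be the solution of $(1-\gamma)u=\lambda$. The map $v\mapsto\gamma v+\lambda$ lies in $H_u$, so $\iota_u$ exists. As $\iota_u\iota_0$ is the translation by $2u$, we get $2u\in\Lambda$. Since $1+\gamma+\dots+\gamma^{\ell-1}$ vanishes on $U$, the element $1-\gamma$ divides $\ell$ in $\Z[\gamma|_U]$, so also $\ell u\in\Lambda$. Thus $u\in\Lambda_U$, and $1-\gamma$ is invertible on $\Lambda_U$. But its determinant on $\Lambda_U$ is a positive power of $\ell$. This proves the first claim.

A non-trivial solvable stabilizer $H$ has a linear character $\varepsilon\neq1$. The $\varepsilon$-semi-invariants in $\O_{V,0}$ form a reflexive module of rank one over $\O_{V,0}^H$. A generator would vanish at $0$ and hence along a divisor. But the semi-invariants have no common zero where $H$ acts freely, and $H$ acts freely in codimension one. So the module is not free, and $\O_{V,0}^H$ is not factorial.
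\end{proof}

\section{Torus quotients with isolated singularities}\label{iso}

We keep the setting of Section~\ref{tq} and assume in addition that $X$ has isolated singularities. This means that \emph{every $g\neq1$ with a fixed point on $T$ is elliptic}. By (T3) there is an elliptic element of prime order.

\begin{thm}\label{isolated}
There is a $p\in\{2,3\}$ such that $n$ is a power of $p$ and $\pi_1(X)$ is a $p$-group.
\end{thm}

We call a subgroup of $G$ \emph{semiregular} if all its non-trivial elements are elliptic. The Sylow subgroups of a semiregular group are cyclic or generalized quaternion. An elliptic involution has linear part $-1$ and is therefore central. For these facts, and for the normal complement theorems of Burnside and Frobenius, see \cite{Gor80}. We also need three deeper results on finite groups.
\begin{enumerate}
\item[(G1)] (Shult, see \cite[Theorem~3.4]{BG94}) Let $U\rtimes\langle c\rangle$ be a solvable group of odd order, where $c$ has prime order not dividing $|U|$. If $c$ fixes no non-zero vector in a faithful complex representation of this group, then $c$ centralizes $U$.
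\item[(G2)] (Hall--Wielandt, \cite[Theorem~14.4.2]{Hal59}) Let $P$ be a Sylow $\ell$-subgroup of $G$ with $\ell$ odd. Let $W\subset P$ be an abelian subgroup such that no other $G$-conjugate of $W$ lies in $P$. Then the largest $\ell$-quotients of $G$ and $N_G(W)$ are isomorphic.
\item[(G3)] Let $D$ be a defect group of the $r$-block of $\chi$. There is an $x\in G$ of order prime to $r$ such that $\chi(x)\neq0$ and $D$ is a Sylow subgroup of $C_G(x)$; one takes $x$ in a defect class \cite[Chapter~4]{Nav98}. If $D$ is cyclic, then $\chi(1)$ and $|G:D|$ have the same $r$-part \cite{Dad66}.
\end{enumerate}

\begin{lem}\label{coprime}
Let $N,H\subset G$ be subgroups of coprime orders such that $H$ normalizes $N$ and $V^N=0$. Then $H$ has a fixed point on $T$. In particular $H$ is semiregular.
\end{lem}
\begin{proof}
The translation parts of the action define a class $\alpha\in\H^1(NH,\,V/\Lambda)\cong\H^2(NH,\,\Lambda)$. A subgroup has a fixed point if and only if $\alpha$ restricts to zero on it. Let $\Lambda'=\Lambda[1/|N|]$. As $V^N=0$, we have $\H^j(N,\,\Lambda')=0$ for all $j\geq0$. The Hochschild--Serre spectral sequence gives $\H^2(NH,\,\Lambda')=0$. So $\alpha$ is killed by a power of $|N|$, and its restriction to $H$ vanishes.
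\end{proof}

\begin{lem}\label{centralize}
An elliptic element $c$ of prime order centralizes every abelian subgroup $U$ that it normalizes.
\end{lem}
\begin{proof}
The element $c$ permutes the weight spaces of $U$ in $V$. If it moved one of them, then the sum over the orbit of a non-zero vector in it would be a non-zero fixed vector. So $c$ preserves all weight spaces. On each of them $U$ acts by scalars.
\end{proof}

\subsection*{A normal subgroup}

\begin{pro}\label{normal}
The group $G$ has a non-trivial normal subgroup of prime power order.
\end{pro}
\begin{proof}
Let $\ell$ be the smallest prime that is the order of an elliptic element. For $\ell=2$ this element is central, so assume that $\ell$ is odd. Let $P$ be a Sylow $\ell$-subgroup, and let $W$ be generated by the elliptic elements of order $\ell$ in $P$. Then $V^W=0$, and no other conjugate of $W$ lies in $P$. A maximal abelian normal subgroup of $P$ is its own centralizer in $P$, so it contains $W$ by Lemma~\ref{centralize}. Hence $W$ is abelian.

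We claim that $M=N_G(W)$ has a normal $\ell$-complement. Let $y\in M\setminus\{1\}$ have order a power of a prime $r\neq\ell$, and suppose that $y$ normalizes an $\ell$-subgroup $U\subset M$. By Frobenius' theorem it suffices to show that $y$ centralizes $U$. Let $y_0\in\langle y\rangle$ have order $r$. By Lemma~\ref{coprime} with $N=W$ it is elliptic, so $r>\ell$. By (G1), $y_0$ centralizes $U$. Now Lemma~\ref{coprime} with $N=\langle y_0\rangle$ shows that $U$ is cyclic. Then $r$ does not divide $|\Aut U|$, and the claim follows.

As $P\subset M$, it follows from (G2) that $G$ has a normal $\ell$-complement $K$. Let $c\in P$ be elliptic of order $\ell$. For every prime $s$ dividing $|K|$, the element $c$ normalizes a Sylow $s$-subgroup $S$ of $K$. It centralizes $Z(S)$ by Lemma~\ref{centralize}, so $Z(S)$ is semiregular by Lemma~\ref{coprime}. Hence $s>\ell$, and $c$ centralizes $S$ by (G1). Therefore $c$ centralizes $K$, and $C_P(K)$ is a non-trivial normal subgroup of $G=KP$.
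\end{proof}

\subsection*{Semiregular Sylow subgroups}

\begin{lem}\label{divisible}
Let $r,s$ be distinct odd primes, and let $P\subset G$ be a semiregular $r$-group. Let $y$ be an elliptic element of order $s$ such that $P$ normalizes $\langle y\rangle$ without centralizing it. Then $|P|$ divides $n$.
\end{lem}
\begin{proof}
Let $q=|P|$, let $u$ generate $P$, and write $uyu^{-1}=y^t$. The order of $t\in\F_s^*$ is a positive power of $r$, so $r\mid s-1$. Since $y$ makes $\Lambda$ a module over the ring of $s$-th cyclotomic integers, $s-1$ divides its rank $4n$. We may therefore assume that $q\nmid s-1$, and in particular that $r^2\mid q$.

The eigenvalues of $u$ on $\Lambda$ are the primitive $q$-th roots of unity, all with the same multiplicity $e=4n/\varphi(q)$. The same is true over $\bar\F_s$ for $\Lambda/s\Lambda$. It suffices to show that $r\mid e$.

Put $\Lambda_i=(1-y)^i\Lambda$, so that $\Lambda_{s-1}=s\Lambda$. Multiplication by $(1-y)^i$ identifies $E=\Lambda/\Lambda_1$ with $\Lambda_i/\Lambda_{i+1}$, and $u$ acts on the latter as $t^iu$ acts on $E$. Let $m(\xi)$ be the multiplicity of $\xi\in\bar\F_s$ as an eigenvalue of $u$ on $E$. For a primitive $q$-th root of unity $\xi$ we get
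\[
e=\sum_{i=0}^{s-2}m(\xi t^{-i}).
\]
As $E$ is an $\F_s$-vector space, $m$ is invariant under $\xi\mapsto\xi^s$. The class of $s$ generates a non-trivial $r$-subgroup of the cyclic group $(\Z/q)^*$, and this subgroup contains $1+q/r$. Hence $m$ is invariant under multiplication by $r$-th roots of unity. These roots lie in $\langle t\rangle$, so the sum is divisible by $r$.
\end{proof}

\begin{pro}\label{sylow}
Let $r$ be an odd prime such that a Sylow $r$-subgroup $P$ of $G$ is semiregular. Then $r$ does not divide $n$.
\end{pro}
\begin{proof}
Suppose that $r\mid n$. Then $r\mid\chi(1)$, so the cyclic group $P$ contains an element $c$ of order $r$. Its trace on $\Lambda$ is $-4n/(r-1)$, whence $\chi(c)\neq0$ by (T1). Characters of $r$-defect zero vanish on $c$. So $|P|$ divides neither $\chi(1)$ nor $n$.

Take $D\subset P$ and $x$ as in (G3). We have just seen that $1\neq D\neq P$. Hence $x$ commutes with $c$ but does not centralize $P$. An automorphism of $P$ of order prime to $r$ that fixes $c$ is trivial. By Burnside's theorem $C_G(c)=K\rtimes P$, where $K$ has order prime to $r$. We have $x\in K$, and $K$ is semiregular by Lemma~\ref{coprime}.

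For every prime $s$ choose a $P$-invariant Sylow $s$-subgroup $S_s$ of $K$. For odd $s$ it is cyclic. If $P$ acted non-trivially on it, then it would act non-trivially on its subgroup of order $s$, and Lemma~\ref{divisible} would show that $|P|$ divides $n$. So $P$ centralizes $S_s$ for all odd $s$. As it does not centralize $K$, it acts non-trivially on the cyclic or generalized quaternion group $S_2$. This forces $S_2\cong Q_8$, $r=3$ and $[S_2,P]=S_2$.

Now $|K|$ is prime to $3$, so $K$ has a normal $2$-complement $O$ by Frobenius' theorem. It is generated by the $S_s$ with $s$ odd. The centralizer of $O$ in $KP$ is normal and contains $P$, so it contains $S_2$. Thus $K=S_2\times O$. The component of $x$ in $S_2$ is not central, because $P$ does not centralize $x$. Hence $x$ is conjugate to $zx$, where $z$ is the involution of $S_2$. As $L(z)=-1$, this gives $\chi(x)=0$, contradicting (G3).
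\end{proof}

\begin{proof}[Proof of Theorem~\ref{isolated}]
By Proposition~\ref{normal} there is an elementary abelian normal $p$-subgroup $N\neq1$ for some prime $p$. We choose $p=2$ if possible. By (T2) and Lemma~\ref{coprime}, every Sylow $r$-subgroup with $r\neq p$ has a fixed point and is semiregular. So $\pi_1(X)\cong G/G_0$ is a $p$-group. By Proposition~\ref{sylow}, no odd prime $r\neq p$ divides $n$. This settles the case $p=2$.

Let $p$ be odd. An involution of $G$ would be elliptic and hence central, against the choice of $p$. So $|G|$ and $\chi(1)$ are odd, and $\chi(1)=n$ is a power of $p$. The distinct linear characters of $N$ occurring in $\chi|_N$ are non-trivial, and their number divides $n$ by Clifford's theorem. The group $\Gal(\bar\Q/\Q(\chi))$ acts on the $p$-th roots of unity through a subgroup $\Delta\subset\F_p^*$, which has index at most two by (T1). This subgroup permutes those characters freely. So $|\Delta|$ divides both $n$ and $p-1$. Hence $\Delta$ is trivial and $p=3$.
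\end{proof}

We can now collect the results.

\begin{proof}[Proof of Theorem~\ref{main}]
If $X$ is not a symplectic torus quotient, we apply Proposition~\ref{dichotomy}. If $X$ is a $2$-torus, then $\h^1(X,\,\O_X)\neq0$ and $\pi_1(X)$ is infinite. Otherwise $X$ is a primitive torus quotient, and $\pi_1(X)$ is finite by (T2), (T3) and Lemma~\ref{pi1}. Such an $X$ has only quotient singularities. It does not satisfy (a) by Theorem~\ref{isolated}, and it is not locally factorial by Proposition~\ref{factorial}. In the remaining cases of (b) and (c) it is simply connected by Proposition~\ref{codim2}.
\end{proof}

\begin{rem}
The classification of finite simple groups enters only through (T3), as it does in \cite{Sch22}. In case (a) the proof shows that a primitive $X$ has a quasi-\'etale cover by a product of irreducible symplectic varieties. Combined with the recent preprint \cite{FGSW}, which we do not use otherwise, this shows that even $\pi_1(X_{reg})$ is finite.
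\end{rem}

\section{Examples}

Let $p\in\{2,3\}$, $\zeta=e^{2\pi i/p}$ and $E=\C/\Z[e^{2\pi i/3}]$. Choose a point $e\in E$ of order $p$ with $\zeta e=e$. The group $\F_p^3$ acts faithfully and symplectically on $A=E^2$ by
\[
(a,b,c)\cdot(z,w)=(\zeta^az+be,\ \zeta^{-a}w+ce).
\]
An element with $a=0$ has a fixed point only if $b=c=0$.

For a finite group $H$ and a vector space $U$ we write $U\wr H=U^H\rtimes H$. Here $U^H$ is the space of maps $H\to U$, with the action $(hf)(i)=f(h^{-1}i)$. For $h$ of order $o$ we put $\Sigma_h=1+h+\dots+h^{o-1}$, so that $(f,h)^o=(\Sigma_hf,1)$. The group $\F_p^3\wr H$ acts faithfully and symplectically on the abelian variety $T=A^H$.

\subsection*{The construction}
Let $|H|\geq2$. Let $B\subset\F_p^H\oplus\F_p^H$ be an $H$-submodule with first projection $B_1$, and let $\tilde H\subset\F_p\wr H$ be a subgroup that surjects onto $H$. We require the following.
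\begin{enumerate}
\item[(C1)] The functions in $B_1$ separate the points of $H$.
\item[(C2)] If $(a,b)\in B$ is non-zero and $a$ has a zero, then $a(i)=0\neq b(i)$ for some $i\in H$.
\item[(C3)] Every element of order $p$ in $\tilde H$ maps to $1\in H$.
\end{enumerate}
Let $G\subset\F_p^3\wr H$ be the group of all $g=((a,b,c),h)$ with $(a,b)\in B$ and $(c,h)\in\tilde H$. It may contain translations.

\begin{lem}\label{construction}
The quotient $X=T/G$ is a projective primitive symplectic variety of dimension $2|H|$. An element $g$ is elliptic if and only if $\Sigma_ha$ has no zero. Every non-trivial element of $p$-power order with a fixed point on $T$ is elliptic. In particular, $X$ has isolated singularities if $H$ is a $p$-group.
\end{lem}
\begin{proof}
We have $L=\rho\oplus\bar\rho$, where $\rho$ is the monomial representation of $B_1\rtimes H$ on $\C^H$. It is irreducible by (C1). It is not quaternionic, because the space of vectors fixed by $H$ is one-dimensional. So $X$ is primitive. The matrix $\rho(g)$ has eigenvalue $1$ if and only if the product of its entries along some cycle of $h$ is $1$. This gives the second claim.

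Let $g$ have order $p$ and a fixed point. Then $h=1$ by (C3), so $b$ and $c$ vanish wherever $a$ does. If $a$ had a zero, then $a=b=0$ by (C2), hence $c=0$ and $g=1$. So $g$ is elliptic. The third claim follows, as an element with an elliptic power is elliptic.
\end{proof}

\subsection*{Examples in every dimension}
The next choice of $B$ is modelled on the Hantzsche--Wendt manifolds associated with Fibonacci groups \cite{Szc01}. For $n=3$, the generator of $\tilde H$ resembles one in the Calabi--Yau threefolds of Oguiso--Sakurai \cite{OS01}, as described in \cite[Theorem~1.1]{GK22}.

\begin{proof}[Proof of Theorem~\ref{sharp}\,(i)]
Take $p=3$ if $n$ is a power of $3$, and $p=2$ otherwise. Let $H=\langle x\rangle$ be cyclic of order $n$, and let $\delta$ be the indicator function of $1\in H$. The element $(\delta,x)$ generates a cyclic group $\tilde H$ of order $pn$, which satisfies (C3). Let $B_1$ consist of the functions with sum zero if $n\geq3$, and of all functions if $n=2$. Then (C1) holds. The module $B=\{(a,xa)\mid a\in B_1\}$ satisfies (C2), as no non-empty proper subset of $H$ is invariant under $x$. By Lemma~\ref{pi1} it suffices to find a surjection $\phi\colon G\to\F_p$ that is trivial on $G_0$.

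For $n=2$ put $\phi(g)=a(1)+a(x)+j$, where $h=x^j$. By Lemma~\ref{construction} this vanishes on all elements with a fixed point.

For $n\geq3$ let $\phi$ be the composition of $G\to\tilde H$ with a surjection $\tilde H\to\F_p$. Suppose that $g$ has a fixed point and $\phi(g)\neq0$. Passing to a power, we may assume that $g$ has $p$-power order, so it is elliptic. Then $h$ generates the Sylow $p$-subgroup of $H$. Let $m$ be the index of this subgroup. The sums of $a$ over its $m$ cosets are all non-zero and add up to zero. This is impossible, since $m$ is odd for $p=2$ and $m=1$ for $p=3$.

If $n$ is a power of $p$, then the singularities are isolated by Lemma~\ref{construction}. Let $n\geq5$ be prime. An element of prime order with a fixed point is either elliptic, or it has order $n$ and permutes the factors of $A^n$ transitively. So the singular locus has dimension at most two. This dimension is even, and it is positive by Theorem~\ref{main}\,(a).
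\end{proof}

\subsection*{Prescribing the fundamental group}
We need two auxiliary lemmas. The first uses the relation module, as in the Auslander--Kuranishi construction of flat manifolds with given holonomy group.

\begin{lem}\label{lift}
For every finite $p$-group $Q$ there are a finite $\F_p$-vector space $U$ and a subgroup $Q^+\subset U\wr Q$ surjecting onto $Q$ with the following property. If an element of $Q^+$ has image of order $o>1$ in $Q$, then it has order $po$.
\end{lem}
\begin{proof}
Write $Q=F/R$ with $F$ free of finite rank. Put $R'=R^p[R,R]$, $U=R/R'$ and $Q^+=F/R'$. This extension of $Q$ by $U$ embeds into $U\wr Q$ over $Q$ by the Kaloujnine--Krasner theorem. Let $f\in F$ have order $o>1$ in $Q$. As $F_1=\langle R,f\rangle$ is free, the map $F_1\to F_1/R\cong\Z/o$ lifts to $\Z/po$. The lift kills $R'$ and sends $f$ to a generator. So $f^o\notin R'$.
\end{proof}

For $K=\F_p^k$ let $\cP_j\subset\F_p^K$ be the space of polynomial functions of degree at most $j$. The group $K$ acts trivially on $\cP_{p+1}/\cP_p$.

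\begin{lem}\label{generic}
Let $t\geq0$, and let $k$ be sufficiently large. Then there is a space $\cP$ with $\cP_p\subset\cP\subset\cP_{p+1}$ and $\dim\cP/\cP_p=t+k$ such that every $f\in\cP\setminus\cP_p$ has the following properties. It does not vanish identically on any affine hyperplane, and $\Sigma_\kappa f\neq0$ for all $\kappa\in K\setminus\{0\}$.
\end{lem}
\begin{proof}
Choose a linear map $\F_p^{t+k}\to\cP_{p+1}$, $u\mapsto f_u$, uniformly at random. Consider a triple $(u,\kappa,\Pi)$, where $u\neq0$, $\kappa\neq0$, and $\Pi$ is an affine hyperplane parallel to $\kappa$. Fix affine coordinates on $K$ in which $\kappa$ is the first unit translation and $\Pi=\{x_k=0\}$. Write functions as polynomials of degree less than $p$ in each variable.

Suppose that a monomial $x_1^{p-1}x_ix_j$ with $1<i<j<k$ occurs in $f_u$. Then it occurs in every $f\in f_u+\cP_p$, so $f\notin\cP_p$ and $f|_\Pi\neq0$. Also $\Sigma_\kappa f\neq0$, because $-\Sigma_\kappa f$ is the coefficient of $x_1^{p-1}$ in $f$. The probability that no such monomial occurs is $p^{-\binom{k-2}{2}}$, and there are at most $p^{t+3k+1}$ triples. So for large $k$ some map works for all triples. Let $\cP$ be the sum of its image and $\cP_p$.
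\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}\,(ii)]
The condition is necessary by Proposition~\ref{dichotomy} and Theorem~\ref{isolated}. The trivial group occurs for K3 surfaces. So let $Q\neq1$ be a finite $p$-group with $p\in\{2,3\}$.

\emph{The group $H$ and the module $B_1$.}
By Lemma~\ref{lift} we get $H_1=Q^+\subset M\rtimes Q$ with $M=U^Q$, and $M_0=H_1\cap M\neq0$. A second application gives $H_1^+\subset U_1\wr H_1$. Let $\cA\subset\F_p^{H_1}$ consist of the functions $(m,q)\mapsto f(m)+f'(q)$, where $f$ is a polynomial of degree at most $p-1$ on $M$ and $f'$ is arbitrary. This space is $H_1$-invariant, contains the constants and separates points.

Put $t=\max(\dim\cA,\dim U_1)$, and take $K$ and $\cP$ from Lemma~\ref{generic}. Let $H=H_1\times K$ and $B_1=\cA\oplus K^*\subset\F_p^H$, where $K^*$ is the dual space. Then $B_1$ is an $H$-module satisfying (C1). Put $\bar\cP=\cP/\cP_p$. We regard $\cP^{H_1}$ as a submodule of $\F_p^H$ and denote its projection to $\bar\cP^{H_1}$ by $f\mapsto\bar f$.

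\emph{The module $B$.}
The group $K$ acts trivially on the quotient $B_1/\F_p$ by the constants. Embed this quotient linearly into $\bar\cP$, and let $[a]$ be the image of $a\in B_1$. Then
\[
B=\{(a,b)\in B_1\oplus\cP^{H_1}\mid\bar b(i)=[i^{-1}a]\text{ for all }i\in H_1\}
\]
is an $H$-module with first projection $B_1$. Condition (C2) is clear for $a=0$. Let $a\neq0$ have a zero on $\{i\}\times K$. Then $a$ is not constant, so $\bar b(i)\neq0$. On $\{i\}\times K$ the function $a$ is affine, so it vanishes on an affine hyperplane. By Lemma~\ref{generic}, $b$ does not vanish identically there. This proves (C2).

\emph{The group $\tilde H$.}
Embed $U_1\oplus K$ linearly into $\bar\cP$. Regarding $\kappa\in K$ as a constant function on $H_1$, we get an injective homomorphism
\[
H_1^+\times K\to(\bar\cP\wr H_1)\times K,\qquad((c_1,h_1),\kappa)\mapsto((c_1+\kappa,h_1),\kappa).
\]
Let $\tilde H$ be the preimage of its image under the surjection $\cP^{H_1}\rtimes H\to(\bar\cP\wr H_1)\times K$. Let $(c,(h_1,\kappa))\in\tilde H$ have order $p$. Then $h_1=1$ by Lemma~\ref{lift}. If $\kappa\neq0$, then $\bar c=c_1+\kappa$ has no zero, so $\Sigma_\kappa c\neq0$ by Lemma~\ref{generic}. This contradicts the order being $p$. Hence (C3) holds.

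\emph{The fundamental group.}
By Lemma~\ref{construction}, $X$ is primitive with isolated singularities, and $G_0$ is generated by the elliptic elements. For $h\in M_0\times K$ the operator $(h-1)^{p-1}$ maps $B_1$ into the constants. If the image of $h\in H$ in $Q$ has order $o>1$, then $h$ has order $po$. In this case
\[
\Sigma_h=(h-1)^{po-1}=(h-1)^{o-1}(h^o-1)^{p-1}
\]
vanishes on $B_1$. So all elliptic elements lie in the kernel of $G\to Q$.

Now let $h=(m,\kappa)\in M_0\times K$ with $m\neq0$. Then $\Sigma_h=(h-1)^{p-1}$ is a linear form $B_1\to\F_p$. It is non-zero on $\mu^{p-1}$ for any $\mu\in M^*$ with $\mu(m)\neq0$. So there are elliptic elements over $h$, and these $h$ generate $M_0\times K$. As ellipticity only depends on the linear part, $G_0$ contains $\ker L$.

The subgroup $L(G_0)$ of $B_1\rtimes H$ contains $a-a'$ whenever $\Sigma_ha$ and $\Sigma_ha'$ are both non-zero. For $p=3$ these differences exhaust $B_1$. For $p=2$ they form the hyperplane $\ker\Sigma_h$. This hyperplane changes with $\kappa$, because $\Sigma_h\xi=\xi(\kappa)$ for $\xi\in K^*$. In both cases $B_1\subset L(G_0)$. Hence $G_0$ is the kernel of $G\to Q$, and $\pi_1(X)\cong Q$ by Lemma~\ref{pi1}.
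\end{proof}

\begin{rem}
For $n\geq2$ let $d(n)$ be the smallest dimension of the singular locus of a $2n$-dimensional primitive symplectic variety that is not simply connected. Our results show that $d(n)=0$ exactly when $n$ is a power of $2$ or $3$, and that $d(n)=2$ for primes $n\geq5$. For the remaining $n$ we have proved $d(n)\geq2$, but we do not know the exact value.
\end{rem}

\end{document}
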